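\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Theory of the Optical Melting Curve of DNA-Linked Nanoparticles and of the Limit to Its Sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the equilibrium melting and optical extinction of a dilute suspension of DNA-linked nanoparticles, without a lattice, an assumed aggregate structure, or a mean-field treatment of the links. For any pairing scheme and any finite link range, we prove upper and lower bounds on the width of the transition. Unless the aggregate stores repulsive free energy, the sharpening relative to a free duplex grows at most logarithmically with dilution and with the number of strands. For short links we find the dilute limit of the extinction curve exactly, in the retarded discrete dipole approximation. It is a plateau joined at a kink to an exponential. Independent links attain the bound on the sharpness, which is therefore optimal. The melting temperature keeps rising with particle size, but the width saturates.
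\end{abstract}

\section{Introduction}

Gold nanoparticles coated with DNA aggregate when their strands hybridize, with a change of color that is used to detect nucleic acids~\cite{mirkin}. They redisperse over a far narrower temperature interval than that in which free DNA melts, and at a temperature which rises with particle size~\cite{kiang}. Park and Stroud~\cite{ps} reproduced these trends numerically, by cutting bonds at random in a prescribed cluster and computing the extinction of the fragments. Later theories describe an equilibrium between aggregated and dispersed particles through lattice models~\cite{lf} or a cell model~\cite{dreyfus}, and the interaction itself can now be modeled in detail~\cite{varilly,cui}. These theories of melting assume a structure for the aggregate and a scheme for pairing the strands. They leave open how sharp the transition can be made.

Here we answer this question starting from the partition function of freely moving particles. We first prove two-sided bounds on the melting curve for every pairing scheme and every finite range, Eq.~(\ref{eq:main}). We then obtain the exact dilute limit of the optical curve for short links, Eqs.~(\ref{eq:curve}) and (\ref{eq:Af}), and show that it attains the limit on sharpness.

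\section{Structural Modeling}

The particles are hard spheres of diameter $d$, each with a gold core of radius $a$ and $N_s=2M$ strands. Let $x$ denote their positions and orientations. A link between strands $\sigma$ and $\sigma'$ on different particles has weight $K w_{\sigma\sigma'}(x)$, where $w\geq0$ is bounded. The association constant $K(T)$ includes any linker molecule, as in Ref.~\cite{ps}. A configuration without overlaps has weight
\begin{equation}
W(x)=e^{-U(x)}Z(x),\qquad Z(x)=\sum_{\cal L}\ \prod_{\sigma\sigma'\in{\cal L}}K w_{\sigma\sigma'}(x).
\end{equation}
The sum runs over all sets ${\cal L}$ of links in which no strand is used twice, and $U\geq0$ is a sum of soft pair repulsions in units of $k_BT$. We take $w$ and $U$ to be translation invariant, independent of $T$, and zero for particles farther apart than $R_0$. Groups of particles that are out of range of one another do not affect each other's weights. Results are given in terms of $t=\ln K$. For van't Hoff behavior, $t=\Delta H/k_BT-\Delta S/k_B$ with $\Delta H>0$.

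We fix $R>R_0$, call two particles neighbors if their centers are within $R$, and call the connected groups clusters. Thus $W$ is a product over clusters. We use the grand canonical ensemble in a cube of volume $V$, with the activity $z$ adjusted at each temperature so that $\langle N\rangle=\rho V$. Define
\begin{equation}
b=\tfrac43\pi R^3,\qquad \phi=\rho b\leq\tfrac12,\qquad \Lambda=\ln(1/\phi).
\end{equation}
The singlet fraction is $f=\langle N_1\rangle/\langle N\rangle$, where $N_1$ counts particles without neighbors. Statements about such ratios refer to any of their limit points as $V\to\infty$.

Let $Q_k$ be $1/k!$ times the integral of $W$ over connected configurations of $k$ particles, with the first at the origin and the measure on orientations normalized. Then $Q_1=1$. Every cluster contains one of the $k^{k-2}$ spanning trees, so the domain of the integral $kQ_k$ has measure at most
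\begin{equation}
\frac{k^{k-2}b^{k-1}}{(k-1)!}\leq(eb)^{k-1}.
\label{eq:tree}
\end{equation}
The law of mass action for an ideal mixture of clusters~\cite{frenkel} would give the singlet fraction $F=\zeta/\rho$, where
\begin{equation}
G(z)=\sum_{k\geq1}kQ_kz^k,\qquad \zeta=\max\{z:G(z)\leq\rho\}.
\end{equation}
This definition allows for condensation, in which $\zeta$ stays at the radius of convergence $z_c$ of $G$. Since $G$ is a power series in $z$ and $K$ with nonnegative coefficients, the set $G\leq\rho$ is convex in the variables $(\ln z,t)$. Hence $\ln\zeta$ is a concave, nonincreasing function of $t$.

The clusters in fact exclude one another. Rigorous estimates of this effect for pair potentials are due to Jansen and K\"onig~\cite{jk}. We need a version for the many-body weight $W$, with an explicit relative error. Let $e^h\geq1$ bound the factor by which $W$ can grow when one particle is added.

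\medskip\noindent
{\bf Result 1.} {\it At every temperature,}
\begin{equation}
e^{-\epsilon}F\leq f\leq e^{\epsilon}F,\qquad \epsilon=(h+2)\phi .
\label{eq:mass}
\end{equation}

To prove this, let $Y(x)$ be the set of points within $R$ of a cluster $x$, and let $N_Y$ count the centers in a region $Y$. Because $W$ factorizes, the mean number of $k$-clusters is exactly
\begin{equation}
\frac{z^k}{k!}\int_{\rm connected}W(x)\,{\rm Prob}(N_{Y(x)}=0)\,dx .
\label{eq:count}
\end{equation}
Replacing the probability by one gives $\rho\leq G(z)$, and so $z\geq\zeta$. For $k=1$, the bound ${\rm Prob}(N_Y=0)\geq1-\langle N_Y\rangle$ gives
\begin{equation}
(1-\phi)z\leq\rho f\leq z ,
\label{eq:single}
\end{equation}
and in particular $z\leq2\rho$.

For larger clusters, fix the configuration outside $Y$ and let $p_j$ be the conditional probability that $N_Y=j$. Then $p_j\leq p_0(z|Y|e^h)^j/j!$. The entropy of $p_j$ relative to a Poisson distribution of mean $z|Y|$ is nonnegative, so $0\leq\ln p_0+z|Y|+h\sum_j jp_j$. Averaging over the outside and using Jensen's inequality,
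\begin{equation}
{\rm Prob}(N_Y=0)\geq\exp(-z|Y|-h\langle N_Y\rangle).
\end{equation}
We have $|Y(x)|\leq kb$, and the integral of $\langle N_{Y(x)}\rangle$ over translations of $x$ is at most $k\phi V$. At fixed $k$ the translations that keep $x$ in the cube have volume $V[1-o(1)]$. By Jensen's inequality again, (\ref{eq:count}) is at least $VQ_k(ze^{-\epsilon})^k[1-o(1)]$. Multiplying by $k$ and summing shows that $G(ze^{-\epsilon})\leq\rho$ in the limit. Thus $\zeta\leq z\leq e^\epsilon\zeta$. Together with (\ref{eq:single}) and $1-\phi\geq e^{-2\phi}$, this proves (\ref{eq:mass}).

\section{Melting Theory for Arbitrary Links}

One more property of the coating is needed, namely how precisely particles must be placed in order to bind. We choose a length $\delta\leq R-R_0$ and an angle $\vartheta\leq\pi$ as follows. Suppose that each of $k$ particles is turned by at most $\vartheta$, that the vector joining any pair within range $R_0$ before or after the move changes by at most $\delta$, and that no overlap is created. Then $\ln W$ is required to fall by at most $k$. The corresponding tolerance volume is
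\begin{equation}
v=\frac{v_0}{e}\,\frac{\vartheta-\sin\vartheta}{\pi},\qquad
v_0=\tfrac43\pi\eta^3,\qquad \eta=\frac{\delta\,d}{2(R_0+d)}.
\end{equation}
Such a choice exists whenever $w$ and $U$ are Lipschitz functions of the pair coordinates, since $0\leq\partial\ln Z/\partial w_{\sigma\sigma'}\leq K$. Moreover $1/v$ is then bounded by a polynomial in $KN_s^2$ and the Lipschitz constants. Only $\ln v$ will enter.

We also use the theorem of Heilmann and Lieb~\cite{hl}, which gives for $k$ particles
\begin{equation}
Z(x)=\prod_j(1+K\lambda_j),\qquad
0\leq K\lambda_j\leq\kappa\equiv4K\sup_{x,\sigma}\sum_{\sigma'}w_{\sigma\sigma'},
\label{eq:hl}
\end{equation}
with at most $kM$ factors. Battaglia~\cite{battaglia} has applied this theorem to the sharpness of binding between two multivalent objects. Finally, let $u=\sup_k\langle U\rangle_k/k$ be the repulsion stored per particle, where $\langle\cdot\rangle_k$ is the average over $k$-clusters with weight $W$.

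\medskip\noindent
{\bf Result 2.} {\it Let the suspension be cooled from $t_1$ to $t_2=t_1+s$, and let $\theta=1-F_1>0$. Then}
\begin{equation}
F_1e^{-ms}\ \leq\ F_2\ \leq\ \frac{2}{\sqrt\theta}\,e^{-c\Lambda's/2},
\label{eq:main}
\end{equation}
{\it where}
\begin{equation}
m=M\left[1-e^{-(\ell+u)/M}\right]\leq\ell+u,\qquad \ell=\ln\frac{1}{\rho F_2v},
\label{eq:m}
\end{equation}
\[
c=\frac{\kappa}{(1+\kappa)\ln(1+\kappa)},\qquad \Lambda'=\Lambda-\ln\frac{4e}{\theta}.
\]
{\it Here $u$ and $v$ are evaluated at $t_2$, and $\kappa$ at $t_1$.}

\medskip
For the left inequality, we first show that the survival of singlets limits the weight of every configuration. Let $x$ consist of $k$ particles connected at range $R_0$, with the first at the origin. Multiply all positions by $1+2\eta/d$, displace each particle except the first by at most $\eta$, and turn each by at most $\vartheta$. No pair distance decreases, and the vectors joining pairs within $R_0$ change by at most $2\eta R_0/d+2\eta=\delta$. The result is therefore a cluster of weight at least $e^{-k}W(x)$.

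The allowed rotations have measure $(\vartheta-\sin\vartheta)/\pi$ per particle. The $(k-1)!$ relabelings give disjoint sets of configurations. Hence $kQ_k\geq W(x)v^k/v_0$. But $kQ_k\zeta^k\leq\rho$ and $\rho v_0\leq1$, so at $t_2$
\begin{equation}
\ln W(x)\leq k\ell .
\label{eq:W}
\end{equation}
By factorization, this holds for all configurations of $k$ particles.

Next put $\xi_j=\ln(1+K\lambda_j)$. The mean number of links in configuration $x$ is
\begin{equation}
\frac{\partial\ln Z}{\partial t}=\sum_j(1-e^{-\xi_j})
\leq kM\left[1-e^{-(\ln Z)/kM}\right],
\label{eq:links}
\end{equation}
by the concavity of $1-e^{-\xi}$. We insert $\ln Z\leq k\ell+U$ and average over $k$-clusters, using concavity again. This gives $d\ln Q_k/dt\leq km$ at $t_2$. Since $\ln Q_k$ is convex in $t$, it follows that $Q_k(t_2)\leq e^{kms}Q_k(t_1)$ for all $k$. Hence $\zeta_2\geq e^{-ms}\zeta_1$, as claimed.

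For the right inequality, note that $(1-e^{-\xi})/\xi$ is decreasing, so the sum in (\ref{eq:links}) is at least $c\ln Z\geq c\ln W$. Define $y_k=\ln[kQ_k/(eb)^{k-1}]$. By (\ref{eq:tree}), $\langle1/W\rangle_k\leq e^{-y_k}$, and so $\langle\ln W\rangle_k\geq y_k$. Therefore $dy_k/dt\geq cy_k$ at $t_1$, and convexity gives
\begin{equation}
y_k(t_2)\geq(1+cs)\,y_k(t_1).
\label{eq:y}
\end{equation}
Now take $z=(1-\theta/2)\rho$, which exceeds $\zeta_1$. The terms of $G(z)$ with $k\geq2$ add up to more than $\theta\rho/2$, so for some $k\geq2$ the $k$th term is at least $\theta\rho2^{-k}$. For this $k$ we have $kQ_k(t_1)\geq(\theta/4\rho)^{k-1}$, that is, $y_k(t_1)\geq(k-1)\Lambda'$. Combining (\ref{eq:y}) with $kQ_k(t_2)\zeta_2^k\leq\rho$ gives
\[
F_2^2\leq F_2^{k/(k-1)}\leq(4/\theta)\,e^{-c\Lambda's},
\]
which completes the proof.

Let $\Delta t$ be the interval in which $F$ falls from $0.9$ to $0.1$. For $\Lambda>\ln(40e)$, Eq.~(\ref{eq:main}) gives
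\begin{equation}
\frac{\ln9}{m}\leq\Delta t\leq\frac{\ln4000}{c\,[\Lambda-\ln(40e)]}.
\label{eq:width}
\end{equation}
A free duplex with bound fraction $p$ obeys $(1-p)^2/p\propto1/K$, and its width is $3\ln9$. The aggregate is therefore sharper by a factor of at least order $\Lambda$ when $\kappa$ is bounded, and by at most $3m$ in all cases.

The error in replacing $F$ by $f$ is controlled by the same logarithm. If each $w$ depends only on the two particles concerned, adding a particle multiplies $Z$ by at most the product of the $Z$'s of the new pairs. For $U=0$, Eq.~(\ref{eq:W}) then allows $h=2\nu\ell$, where $\nu$ is the largest possible number of neighbors. Thus $\epsilon=O(\nu\phi\ell)$.

\section{Melting Theory for Short Links}

We now take $R\leq1.03\,d$ and suppose that $W$ is a product of pair weights $W_2$. The product form is exact if no strand can reach two other particles at once. Let $D(t)=\sup\ln W_2$ be the depth of the pair potential in units of $k_BT$.

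We let $\Lambda\to\infty$ at fixed $d$ and $R$, and allow the coating to vary with $\Lambda$. We assume that the well has a limiting radial shape. Precisely, for some $t_0(\Lambda)$ and for $\tau=t-t_0$ in a fixed closed interval around zero, $\Lambda^{-1}\ln W_2$ tends to a continuous function $\psi(r,\tau)$, uniformly in $\tau$, in $r\in[d,R]$ and in the orientations. The function $\Psi(\tau)=\max_r\psi(r,\tau)$ is assumed positive, with $6\Psi(0)=1$ and with a positive derivative at zero. Examples are given below.

\medskip\noindent
{\bf Result 3.} {\it There is a melting point $t_m=t_0+o(1)$ such that, uniformly in $\tau$,}
\begin{equation}
f=\min\left\{1,\ e^{-6[D(t)-D(t_m)]}\right\}+o(1).
\label{eq:curve}
\end{equation}
{\it In particular $\Delta t\sim(\ln9)/m_*$, where $m_*=6\Lambda\Psi'(0)$.}

\medskip
We begin with two geometric facts.
\begin{itemize}
\item[(i)] A particle has at most 12 neighbors. If it has 12, every direction is within $89^\circ$ of the direction to one of them.
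\item[(ii)] A cluster of $k\geq2$ particles has at most $6k-7$ neighbor pairs.
\end{itemize}
The angle between two neighbors of a particle has cosine at most $1-d^2/2R^2<\cos58^\circ$. Among any 13 points on a sphere, two are less than $57.14^\circ$ apart~\cite{musin}. So particle $i$ has $n_i\leq12$ neighbors. If their directions lie in a cap of angular radius $\beta$, a comparison of areas gives
\begin{equation}
n_i\leq\frac{1-\cos(\beta+29^\circ)}{1-\cos29^\circ}.
\label{eq:cap}
\end{equation}
Thus $n_i\leq11$, $9$ and $5$ for $\beta=91^\circ$, $75^\circ$ and $45^\circ$, respectively. The first case proves (i).

For (ii), let $\omega_i$ be the solid angle of the directions that make an angle of at least $90^\circ$ with the directions to all neighbors of $i$. In each direction some particle lies farthest out, so $\sum_i\omega_i\geq4\pi$. If $\omega_i>0$, the spherical convex hull of the neighbor directions has perimeter $2\pi-\omega_i$, by polar duality (an arc is counted twice). A closed spherical curve of length $P<2\pi$ lies in a cap of radius $P/4$. To see this, place the pole midway between two points that bisect the curve; every point of the curve is then within $P/2$ of its image under a half-turn about the pole~\cite{horn}.

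Hence (\ref{eq:cap}) applies with $\beta=(2\pi-\omega_i)/4$. It gives $n_i\leq5$ for $\pi\leq\omega_i\leq2\pi$, $n_i\leq9$ for $\pi/3\leq\omega_i<\pi$, and $n_i\leq11$ for $0<\omega_i<\pi/3$. In each case $\omega_i<(12-n_i)\pi/3$. Thus $\sum_i(12-n_i)>12$, which is (ii).

From (ii) and (\ref{eq:tree}) we obtain
\begin{equation}
kQ_kz^k\leq z\,e^{-D}\left(eb\,z\,e^{6D}\right)^{k-1},\qquad k\geq2.
\label{eq:upper}
\end{equation}
For a bound in the other direction, fix $\mu>0$. By continuity of $\psi$, we can place particles in small balls about the sites of an fcc lattice so that $\psi\geq\Psi-\mu$ for every neighbor pair. The radius of the balls can be chosen independently of $\Lambda$ and $\tau$. A large piece of this lattice has $[6-o(1)]k$ pairs. Since $\mu$ is arbitrary, the radius of convergence satisfies
\begin{equation}
eb\,z_c\,e^{6D}\leq e^{\mu_\Lambda\Lambda},\qquad 0\leq\mu_\Lambda\to0 .
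\label{eq:zc}
\end{equation}

Choose $k_0\to\infty$ with $k_0\leq\Lambda$ and $k_0\mu_\Lambda\to0$. For $z\leq z_c$, the terms of $G$ with $2\leq k\leq k_0$ add up to at most $zk_0e^{k_0\mu_\Lambda\Lambda-D}=o(z)$. Let $\zeta_>\leq z_c$ be the largest $z$ for which the terms with $k>k_0$ add up to at most $\rho$. Clearly $\zeta\leq\min(\rho,\zeta_>)$. For fixed $0<\mu<1$ and $z=(1-\mu)\min(\rho,\zeta_>)$, we have $G(z)\leq z[1+o(1)]+(1-\mu)^{k_0}\rho$, which is eventually below $\rho$. Hence
\begin{equation}
F=[1+o(1)]\min(1,\zeta_>/\rho).
\label{eq:min}
\end{equation}

It remains to locate $\zeta_>$. At $z=e^{-6D-\mu\Lambda}/eb$, Eq.~(\ref{eq:upper}) bounds the terms with $k>k_0$ by $2ze^{-k_0\mu\Lambda}$, which is eventually below $\rho$. With (\ref{eq:zc}), this shows that
\[
-\Lambda^{-1}\ln(b\zeta_>)\to6\Psi(\tau).
\]
Since $b\rho=e^{-\Lambda}$, there is a point $t_m=t_0+o(1)$ at which $\zeta_>=\rho$. The left side above is convex in $\tau$, by the argument used for $\zeta$. So is $6D/\Lambda$, which has the same limit. When convex functions converge to a function differentiable at zero, their slopes over intervals shrinking to zero converge to its derivative. Thus, for $t-t_m=O(1/\Lambda)$,
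\[
\ln(\rho/\zeta_>)=m_*(t-t_m)+o(1)=6[D(t)-D(t_m)]+o(1).
\]
Equation (\ref{eq:min}) now gives (\ref{eq:curve}) for $F$ in this window, and monotonicity extends it to the whole interval. Finally we may take $h=12D$, so $\epsilon\to0$ and Result 1 replaces $F$ by $f$.

As a first example, we use the link statistics of Ref.~\cite{ps}. Each neighbor pair has $N_s/12$ independent links of weight $Kw(r)$, where $w$ is a fixed Lipschitz profile with maximum one, and $U=0$. Then $6D=M\ln(1+K)$. Our assumptions hold whenever $M/\Lambda$ tends to a positive limit or to infinity. In terms of the link probability $p=K/(1+K)$,
\begin{equation}
f=\min\left\{1,\left(\frac{1-p}{1-p_m}\right)^{M}\right\}+o(1),
\label{eq:indep}
\end{equation}
\begin{equation}
K_m\sim e^{\Lambda/M}-1,\qquad m_*\sim M\left(1-e^{-\Lambda/M}\right).
\label{eq:size}
\end{equation}
The force between two particles is $O(\Lambda k_BT/d)$, so we may take $\delta$ of order $d/\Lambda$ and $\vartheta=\pi$. Then $\ell=\Lambda+O(\ln\Lambda)$ within the transition, and $m_*\sim m$. The left inequality in (\ref{eq:main}) thus becomes an equality in the limit, for every such ratio $M/\Lambda$. For $u=0$, neither the form of (\ref{eq:m}) nor its constants can be improved.

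As a second example, let the strands within a contact compete for partners in any way. Suppose that their weights add up to $J[w(r)+o(1)]$, and that $\kappa\to0$ when $K$ is of order $\Lambda/J$. Since $\sum_j\lambda_j$ is the sum of the weights, Eq.~(\ref{eq:hl}) gives $\ln Z=KJ[w(r)+o(1)]$ for a pair. For $U=0$ we find $K_m\sim\Lambda/6J$ and $m_*=\Lambda$, whatever the pairing scheme. Adding a pair repulsion $u_0w(r)/6$, with $u_0$ proportional to $\Lambda$, changes these to $K_m\sim(\Lambda+u_0)/6J$ and $m_*=\Lambda+u_0$. Stored repulsion therefore does sharpen the transition, as (\ref{eq:m}) permits.

\section{Optical Properties}

As in Ref.~\cite{ps}, each gold core is represented by one dipole, and the orientation-averaged cross sections $C_{\rm ext}$ of the clusters are added. Let $A$ be the mean of this sum divided by $\langle N\rangle C_1$, where $C_1$ is the cross section of one particle. At wave number $q$ in the solvent, the polarizability with radiative reaction~\cite{draine} satisfies
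\[
-{\rm Im}\,\alpha^{-1}=\gamma+\tfrac23q^3,
\]
where $\gamma>0$ describes absorption in the gold.

\medskip\noindent
{\bf Result 4.} {\it For any links, $A\geq f$. Under the assumptions of Result 3, at any fixed $q$ and $\alpha$,}
\begin{equation}
A=f+o(1).
\label{eq:Af}
\end{equation}

The first statement holds because cross sections are nonnegative. With Results 1 and 2 it gives $A_2\geq e^{-\epsilon}F_1e^{-ms}$, which limits how fast the extinction of a dispersed sample can fall on cooling. For the second statement we show that compact aggregates shadow their interiors, and that the equilibrium aggregates are compact.

Write the coupled dipole equations of a cluster as $H{\bf p}={\bf E}$, where ${\bf E}$ lists the values of a unit plane wave at the particles. The matrix $H$ is complex symmetric, with $\alpha^{-1}$ on the diagonal and minus the retarded dipole tensor elsewhere. Its imaginary part is $-(\gamma+\Gamma)$, where
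\begin{equation}
\Gamma_{ij}=q^3\int\frac{d{\bf n}}{4\pi}\,(1-{\bf nn})\,e^{iq{\bf n}\cdot({\bf r}_i-{\bf r}_j)}.
\label{eq:Gamma}
\end{equation}
Thus $\Gamma$ is $2q^3$ times the average of ${\bf EE}^\dagger$ over directions and polarizations. The cross section for one wave is $4\pi q\,{\rm Im}\,{\bf E}^\dagger{\bf p}$, and ${\rm Im}\,{\bf E}^\dagger{\bf p}={\bf p}^\dagger(\gamma+\Gamma){\bf p}$. By the Cauchy--Schwarz inequality, this last quantity is at most ${\bf E}^\dagger(\gamma+\Gamma)^{-1}{\bf E}$. Averaging gives
\begin{equation}
C_{\rm ext}\leq\frac{2\pi}{q^2}\,{\rm Tr}\,\chi(\Gamma),\qquad \chi(y)=\frac{y}{\gamma+y},
\label{eq:trace}
\end{equation}
a discrete form of the operator bounds of Molesky {\it et al.}~\cite{molesky}.

Now divide the cluster into groups $g$ of $k_g$ particles, with diagonal blocks $\Gamma_g$. Since $\chi$ is concave, Jensen's inequality in the eigenbases of the blocks gives ${\rm Tr}\,\chi(\Gamma)\leq\sum_g{\rm Tr}\,\chi(\Gamma_g)$. We estimate each term in two ways. First, ${\rm Tr}\,\chi(\Gamma_g)\leq{\rm Tr}\,\Gamma_g/\gamma=2q^3k_g/\gamma$.

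Second, suppose that the group lies within a distance $L\geq d$ of the origin. Replacing $1-{\bf nn}$ by $1$ in (\ref{eq:Gamma}) increases $\Gamma_g$ to three copies of $q^3S$, where $S$ is the Gram matrix of the functions $e^{iq{\bf n}\cdot{\bf r}_i}$ on the unit sphere. Project these functions on the polynomials of degree below $j=\lceil e^2qL\rceil$, a space of dimension $j^2$. By Taylor's theorem, each remainder has norm at most $(qL)^j/j!\leq e^{-j}$. So $S$ is the sum of two positive semidefinite matrices, one of rank at most $j^2$ and one of trace at most $k_ge^{-2j}$. Weyl's eigenvalue inequality then gives
\begin{equation}
{\rm Tr}\,\chi(\Gamma_g)\leq3j^2+3q^3k_ge^{-2j}/\gamma\leq{\rm const}\times L^2 ,
\label{eq:area}
\end{equation}
where we used $k_g\leq(1+2L/d)^3$.

Next, call a particle exposed if it has between 1 and 11 neighbors. A cluster with $k\geq2$ particles and $N_c$ neighbor pairs has $N_{\rm ex}\leq12k-2N_c$ exposed particles. By (ii),
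\[
\ln W+\tfrac1{14}DN_{\rm ex}\leq\tfrac67D(N_c+k)\leq6D(k-1).
\]
Give each exposed particle an extra weight $e^{D/14}$, and lower the activity to $z'=\min(z,e^{-6D}/2eb)$. Dropping the exclusion between clusters and using (\ref{eq:tree}), the resulting grand partition function is at most $\exp(Vz'\sum_{k\geq1}2^{1-k})\leq e^{4\rho V}$. The original partition function is at least one. Thus $\langle e^{DN_{\rm ex}/14}(z'/z)^N\rangle\leq e^{4\rho V}$, where $N_{\rm ex}$ now refers to the whole sample. Jensen's inequality gives
\begin{equation}
\frac{\langle N_{\rm ex}\rangle}{\langle N\rangle}\leq\frac{14}{D}\left[4+\ln\frac{z}{z'}\right].
\label{eq:exposed}
\end{equation}
As $V\to\infty$ we have $z\leq e^\epsilon\zeta\leq e^\epsilon z_c$, so $\ln(z/z')=o(\Lambda)$ by (\ref{eq:zc}). The fraction of exposed particles therefore tends to zero.

Finally, tile space by cubes of edge $L\geq120R$, and take as groups the intersections of the cubes with the clusters of size $k\geq2$. Consider a group whose cube has no exposed particle within $2L$. For any point of the cube, the nearest particle of that cluster is within $\sqrt3L$, and so has 12 neighbors. It must lie within $R/(2\cos89^\circ)<29R$ of the point, since otherwise (i) supplies a nearer particle. The group thus contains at least a constant times $L^3$ particles, and by (\ref{eq:area}) it contributes $O(1/L)$ per particle.

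The remaining groups contain $O(L^3N_{\rm ex})$ particles in all, and for them we use the first estimate. Hence
\[
0\leq A-f\leq{\rm const}\times\left[\frac dL+\frac{L^3}{d^3}\,\frac{\langle N_{\rm ex}\rangle}{\langle N\rangle}\right],
\]
with a constant independent of $V$, $\Lambda$ and $L$. Letting these three tend to infinity in that order proves (\ref{eq:Af}).

\section{Discussion}

We have derived, for particles that move freely in space, the features that Park and Stroud~\cite{ps} found numerically, and have replaced them by explicit laws. For short links with their link statistics, the limiting optical curve is (\ref{eq:indep}). With van't Hoff behavior, its position and width are
\[
\frac{\Delta H}{k_BT_m}=\frac{\Delta S}{k_B}+\ln\left(e^{2\Lambda/N_s}-1\right)+o(1),\qquad
\Delta\!\left(\frac1T\right)\sim\frac{k_B}{\Delta H}\,\frac{2\ln9}{N_s\left(1-e^{-2\Lambda/N_s}\right)} .
\]
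For $N_s\propto a^2$ at fixed volume fraction, larger particles melt higher and more sharply. Once $N_s$ is well above $2\Lambda$, however, only $T_m$ continues to change. The sharpening relative to a free duplex then stays at $3\Lambda$. This limit is set by the translational entropy of the particles, which the percolation model leaves out.

Parts of this picture have approximate precedents. The cell model of Dreyfus {\it et al.}~\cite{dreyfus} already balances link free energy against particle entropy, and (\ref{eq:curve}) has the form of the classical solubility law. The model of Cui {\it et al.}~\cite{cui} finds only a few of several hundred available links formed at melting. On the rigorous side, the crossover from small to unbounded clusters in a dilute gas had been located on the scale of $\Lambda$~\cite{jkm}. Result 3 resolves the curve inside this crossover, in a window of relative width $1/\Lambda$. To our knowledge, the optimal bound (\ref{eq:main}) for all pairing schemes, and the derivation of the optical curve without a structural assumption, are new. The bound shows that rearranging or adding strands cannot sharpen melting beyond a logarithm. Within the model, any further gain must be paid for by stored repulsion, at no less than $k_BT$ per particle for each unit of $m$.

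Our results concern equilibrium. Aggregates whose growth is arrested retain some extinction, so measured curves need not fall to zero. The kink is established in the dilute limit, and we do not claim a singularity at finite $\Lambda$. The condition $R\leq1.03\,d$ describes a thin binding layer on a large particle or a stiff shell. For small gold particles with long flexible linkers, Results 1 and 2 and the inequality $A\geq f$ still hold, but we have not determined the exact curve.

\end{document}
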